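\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}

\title{Inducibility profiles with many local maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I_H(x)$ be the largest limiting induced density of $H$ in graphs of edge density $x$. Balogh, Lidick\'y and Luo found graphs for which $I_H$ has at least two local maxima. They conjectured that the number of local maxima is unbounded over complete multipartite graphs.

We prove this conjecture by finding all local maxima of $I_{K_t^-}$ for every $t\ge4$: there are exactly $\lfloor (t-1)/2\rfloor$ of them. We also construct a graph whose profile has infinitely many strict local maxima, and a graph whose profile attains its global maximum precisely on a Cantor set.
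\end{abstract}

\section{Introduction}

Let $p(H,G)$ be the proportion of $|V(H)|$-subsets of $V(G)$ that induce a copy of $H$. The \emph{inducibility profile} $I_H(x)$ is the largest limit of $p(H,G_n)$ over sequences of graphs with orders tending to infinity and edge densities tending to $x$. Its maximum over $x\in[0,1]$ is the inducibility of $H$, introduced by Pippenger and Golumbic~\cite{PG}.

Liu, Mubayi and Reiher~\cite{LMR} proved that $I_H$ is continuous and asked whether it can have a non-trivial local maximum. This was answered recently. Write $K_t^-$ for $K_t$ with one edge removed.

\begin{theorem}[Balogh, Lidick\'y, Luo~\cite{BLL}]\label{thm:BLL}
The profile $I_H$ has at least two local maxima if $H=K_{2,2,1}$, or if $H=K_t^-$ with $t\in\{5,8,11,\dots,74\}$.
\end{theorem}

Their proof is computer-assisted. They left the case $t=77$ open and proposed the following.

\begin{conj}[Balogh, Lidick\'y, Luo~\cite{BLL}]\label{conj}
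Profiles of complete multipartite graphs can have arbitrarily many local maxima.
\end{conj}

Our first result confirms Conjecture~\ref{conj} with the graphs $K_t^-$ themselves.

\begin{theorem}\label{thm:Kt}
For every $t\ge4$, the local maxima of $I_{K_t^-}$ are exactly the points $1-1/k$, where $k$ is an integer and
\begin{equation}\label{eq:range}
\frac{t(t-2)}2<k<\frac{t(t-1)}2 .
\end{equation}
All of them are strict, and there are $\lfloor (t-1)/2\rfloor$ of them.
\end{theorem}

Thus every positive integer is the exact number of local maxima for some complete multipartite graph. For instance, $I_{K_{77}^-}$ has $38$ local maxima. One of them is the point $2900/2901$ considered in~\cite{BLL}.

Our second result shows that a single profile can have infinitely many local maxima. Let $F$ be the graph consisting of a clique $\{a_1,a_2,a_3,c\}$ and three pendant edges $a_ib_i$. Obtain $H_{N,M}$ from $F$ by replacing
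\begin{itemize}
\item each $a_i$ by an independent set of size $N$,
\item $b_1$ by a clique of size $N$, and $b_2$ by an independent set of size $M$,
\end{itemize}
and each edge by a complete bipartite graph. The vertices $b_3$ and $c$ remain single.

\begin{theorem}\label{thm:inf}
For all sufficiently large $N$, the following hold.
\begin{enumerate}
\item[(i)] The set of points at which $I_{H_{N,N}}$ attains its global maximum is a Cantor set.
\item[(ii)] The profile $I_{H_{N,N+1}}$ has infinitely many strict local maxima.
\end{enumerate}
\end{theorem}

{\bf Remark.} We do not know whether a complete multipartite graph can have infinitely many local maxima. We also do not address the conjectured formula for $I_{K_{2,2,1}}$ in~\cite{BLL}.

\medskip
The closest earlier result on $K_t^-$ is due to Liu, Mubayi and Reiher~\cite{LMR}. They determined its inducibility and showed that Tur\'an graphs attain $I_{K_t^-}(1-1/k)$ from $k=t^2/2-5t/6+O(1)$ onwards. We need this, with uniqueness, for all $k>t^2/2-t$. Recent results on clique profiles~\cite{MWZ,BR} also give upper bounds on $I_{K_t^-}$, through~\eqref{eq:cliques} below, but we do not use them.

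Our proof of Theorem~\ref{thm:Kt} combines an infinitesimal form of the symmetrization in~\cite{BS,ST} with first-order conditions as in~\cite{Raz}. Its local stability step follows the strictness conditions of Liu, Pikhurko, Sharifzadeh and Staden~\cite{LPSS}. The proof of Theorem~\ref{thm:inf} uses iterated blow-ups, as in~\cite{PG}, and a cleaning argument in the spirit of Hatami, Hirst and Norine~\cite{HHN} and Chen and Liu~\cite{CL}. No computer calculation is needed.

We work with graphons~\cite{Lov}. For a graphon $W$, let $p(H,W)$ be the probability that the $W$-random graph on $|V(H)|$ points is isomorphic to $H$, and let $x(W)=p(K_2,W)$. Local maximizers are understood with respect to the cut distance, and graphons at distance zero are identified. We use four standard facts.
\begin{enumerate}
\item[(G1)] The space of graphons is compact, $p(H,\cdot)$ is continuous, and $I_H(x)$ is the maximum of $p(H,W)$ subject to $x(W)=x$.
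\item[(G2)] If $W_n\to U$ and $U$ is $\{0,1\}$-valued, then $\|W_n-U\|_1\to0$ after suitable rearrangements \cite[Proposition 8.24]{Lov}.
\item[(G3)] With probability at least $1-\exp(-h/(2\log h))$, the $W$-random graph on $h$ points is within distance $22/\sqrt{\log h}$ of $W$ \cite[Lemma 10.16]{Lov}.
\item[(G4)] If $p(\overline{K_{1,2}},W)=0$, then $W$ is \emph{complete multipartite}: it is the join of a clique of measure $y_0\ge0$ and at most countably many independent \emph{parts} of measures $y_1,y_2,\dots>0$. Indeed, by the induced removal lemma $W$ is a limit of complete multipartite graphs; see~\cite{LPSS} for these limits.
\end{enumerate}

Section~\ref{sec:Kt} contains the proof of Theorem~\ref{thm:Kt}, and Section~\ref{sec:inf} that of Theorem~\ref{thm:inf}.

\section{Proof of Theorem~\ref{thm:Kt}}\label{sec:Kt}

Fix $t\ge4$ and write $p=p(W)=p(K_t^-,W)$. Let $T_k$ be the balanced complete $k$-partite graphon, and put
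\[
x_k=x(T_k)=1-\frac1k,\qquad P_k=p(T_k)=\binom t2\frac{(k-1)_{t-2}}{k^{t-1}},
\]
where $(a)_b$ is the falling factorial. The theorem follows from three lemmas.

\begin{lemma}\label{lem:strict}
If $k$ satisfies~\eqref{eq:range}, then $T_k$ is a strict local maximizer of $p$.
\end{lemma}

\begin{lemma}\label{lem:only}
Every local maximizer of $p$ with $p>0$ is a $T_k$ with $k$ satisfying~\eqref{eq:range}.
\end{lemma}

\begin{lemma}\label{lem:global}
If $k>t(t-2)/2$, then $T_k$ is the only graphon with $x(W)=x_k$ and $p(W)\ge P_k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Kt}]
Let $k$ satisfy~\eqref{eq:range}. If $x_k$ is not a strict local maximum, there are graphons $W_n$ with $x(W_n)\to x_k$, $x(W_n)\ne x_k$ and $p(W_n)\ge P_k$. By (G1) and Lemma~\ref{lem:global}, $W_n\to T_k$. This contradicts Lemma~\ref{lem:strict}.

Conversely, $I_{K_t^-}$ vanishes at $0$ and $1$ and is positive in between. So a graphon attaining $I_{K_t^-}$ at a local maximum is a local maximizer with $p>0$, and Lemma~\ref{lem:only} applies.
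\end{proof}

We now fix notation. Let $C_r=p(K_r,W)$. Then $C_{t-1}-C_t$ is the probability that $t-1$ random points form a clique to which one further random point is not complete. Hence
\begin{equation}\label{eq:cliques}
p\le\frac t2(C_{t-1}-C_t),
\end{equation}
with equality for complete multipartite $W$.

For a power series $g=\sum g_jz^j$, put $L(g)=g_{t-1}-tg_t$. A complete multipartite graphon satisfies
\[
C_r=r!f_r\quad\text{and}\quad p=\frac{t!}2L(f),\qquad\text{where } f(z)=e^{y_0z}\prod_{i\ge1}(1+y_iz).
\]
Write $f=(1+y_iz)(1+y_jz)g$. As in~\cite{BLL}, when mass is moved between parts $i$ and $j$, the value $L(f)$ is affine in $y_iy_j$. Its \emph{slope} is $L(z^2g)=g_{t-3}-tg_{t-2}$. For $T_k$ with $k\ge t-1$, taking $g=(1+z/k)^{k-2}$ and $g=(1+z/k)^{k-1}$ shows that the slope has the sign of
\begin{equation}\label{eq:signs}
\begin{cases}
t(t-1)-2k&\text{for two parts of }T_k,\\
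t(t-2)-2k&\text{for one part and a new, empty part.}
\end{cases}
\end{equation}

For a point $u$, let $d(u)$ be its degree, and let $p_u$ be the probability that $u$ and $t-1$ random points induce $K_t^-$. Given points $u,v$ and $t-2$ further random points, define
\begin{itemize}
\item $A(u)$: the probability that the random points form a clique complete to $u$;
\item $A(u,v)$: the probability that they form a clique complete to both $u$ and $v$;
\item $B(u,v)$: the probability that they induce $K_t^-$ with $u,v$, if $uv$ is declared an edge.
\end{itemize}
These quantities are Lipschitz in $L^1$ as functions of $W$ and of the \emph{rows} $W(u,\cdot)$, $W(v,\cdot)$. The derivative of $p$ in the direction of a symmetric kernel $U$ is $\binom t2\iint U\,(B-A)$.

\subsection{Tur\'an graphons are strict local maximizers}

\begin{proof}[Proof of Lemma~\ref{lem:strict}]
We first check three properties of $T_k$.

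\emph{New vertices.} A new vertex $u$ that misses $j$ parts and is complete to the others has $p_u$ equal to
\[
b_j=(t-1)\Big(j+\frac{t-2}2\Big)\frac{(k-j)_{t-2}}{k^{t-1}}.
\]
If $b_j>0$, then $b_{j+1}-b_j$ has the sign of $2(k-j)-(t-2)(2j+t)$. By~\eqref{eq:range}, this is positive for $j=0$ and negative for $j\ge1$. Thus $b_j<b_1=P_k$ for all $j\ne1$.

Now let $u$ have densities $z_1,\dots,z_k$ to the parts. Then $p_u$ is a polynomial in the $z_i$. Its only terms that are not multilinear have the form $z_i^2\prod_j z_j$ and have positive coefficients. Since $z_i^2\le z_i$, we get $p_u\le\mathbb E\,b_J$, where $J$ is a sum of independent Bernoulli variables with means $1-z_i$. By compactness, for each $\delta>0$ there is $c_\delta>0$ such that $p_u\le P_k-c_\delta$ whenever the row of $u$ is at distance at least $\delta$ from every row of $T_k$.

\emph{Pairs.} For two points in the same part, $B-A$ is a positive multiple of $\binom{t-2}2-(k-t+2)$, which is negative. For points in different parts, it is a positive multiple of $2(t-2)+\binom{t-2}2-(k-t+1)$, which is positive.

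\emph{Part sizes.} By~\eqref{eq:signs}, in a small Euclidean ball around $(1/k,\dots,1/k)$, averaging two unequal part sizes strictly increases $p$. So $T_k$ is the unique maximizer among the complete $k$-partite graphons in this ball.

Choose $0<\eta\ll\delta\ll1$. By (G2), it suffices to consider $W$ with $\|W-T_k\|_1\le\eta$. Let $X$ be the set of points whose row is farther than $\delta$ from every row of $T_k$. Put the points of $X$ in part $1$, and put every other point in the part whose row is within $\delta$ of its own. Let $T'$ be the resulting complete $k$-partite graphon. By Markov's inequality, both $X$ and the set of points that changed part have measure at most $\eta/\delta$.

Let $W_1$ agree with $T'$ on pairs meeting $X$, and with $W$ elsewhere. Then
\[
p(W_1)-p(W)=t\int_X\big(p_u(W_1)-p_u(W)\big)\,du+O(|X|^2)\ge t|X|\big(c_\delta-O(\eta/\delta)\big).
\]
For every graphon on the segment from $W_1$ to $T'$, every row is within $O(\delta)$ of the row of $T_k$ assigned to it. Hence, along the segment, $B-A$ is negative inside the parts of $T'$ and positive between them. Integrating the derivative gives $p(W_1)\le p(T')$, strictly unless $W_1=T'$. Altogether $p(W)\le p(T')\le P_k$, and $p(W)=P_k$ forces $W$ to be a copy of $T_k$.
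\end{proof}

\subsection{There are no other local maximizers}

The next lemma is used with $s=0$ here and with $s>1$ in Section~\ref{sec:global}.

\begin{lemma}\label{lem:sym}
Let $s=0$ or $1<s<(t+1)/6$. Let $W$ be a local maximizer of $p/x^s$ with $p>0$, and if $s>1$ assume that $p/x^s>1/e$. Then $W$ is complete multipartite. If $s>1$, then also $x>(t-5)/(t-2)$.
\end{lemma}

\begin{proof}
The graphon $W$ is a local maximizer of $p-\Phi(x)$, where $\Phi(\xi)=p(W)(\xi/x(W))^s$. Put
\[
\Lambda=\Phi'(x)=\frac{sp}x,\qquad \Gamma=\Phi''(x)=\frac{s(s-1)p}{x^2}.
\]

\emph{First order.} Varying the underlying measure gives
\begin{equation}\label{eq:vertex}
tp_u-2\Lambda d(u)=tp-2\Lambda x\qquad\text{for almost every }u.
\end{equation}
Varying $W$ shows that $\binom t2(B-A)-\Lambda$ is nonnegative almost everywhere on $\{W>0\}$ and nonpositive almost everywhere on $\{W<1\}$. Thus the kernel
\[
\Psi(u,v)=\max\Big\{\tbinom t2A(u,v),\ \tbinom t2B(u,v)-\Lambda\Big\},
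\]
which is continuous in the two rows, satisfies
\begin{equation}\label{eq:edge}
\Psi=\tbinom t2\big(WB+(1-W)A\big)-\Lambda W\qquad\text{almost everywhere.}
\end{equation}

\emph{Second order.} Fix $u$ satisfying~\eqref{eq:vertex} and such that~\eqref{eq:edge} holds at $(u,v)$ for almost every $v$. Fix a set $V$ of positive measure. Remove mass $\eps$ uniformly from $V$, and add an independent set of mass $\eps$ whose points share one neighbourhood sampled from $W(u,\cdot)$. Formally, give each old point $z$ an independent uniform label $\xi\in[0,1]$, and join the new points to $(z,\xi)$ when $\xi\le W(u,z)$.

In the expansion of $p-\Phi(x)$, the coefficient of $\eps$ vanishes by~\eqref{eq:vertex}. By~\eqref{eq:edge}, the coefficient of $\eps^2$ is
\[
\tbinom t2A(u)-2\,\mathbb E\,\Psi(u,v')+\mathbb E\,\Psi(v',v'')-2\Gamma\big(d(u)-\mathbb E\,d(v')\big)^2,
\]
where $v',v''$ are independent uniform points of $V$. This coefficient is nonpositive.

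As $L^1$ is separable, for almost every $v$ the points whose rows are within $\delta$ of the row of $v$ form a set of positive measure for each $\delta>0$. Take this set as $V$ and let $\delta\to0$. For all $u,v$ in a set of full measure, we obtain
\[
\tbinom t2A(u)-2\Psi(u,v)+\Psi(v,v)\le2\Gamma(d(u)-d(v))^2.
\]
The case $u=v$ gives $\Psi(v,v)\ge\binom t2A(v)$. Therefore
\begin{equation}\label{eq:second}
\tbinom t2\big(A(u)+A(v)\big)-2\Psi(u,v)\le2\Gamma(d(u)-d(v))^2.
\end{equation}
Let $\Delta(u,v)=A(u)+A(v)-2A(u,v)$. This is the probability that $t-2$ random points form a clique complete to exactly one of $u,v$. Almost everywhere on $\{W<1\}$ we have $\Psi=\binom t2A$, and so
\begin{equation}\label{eq:Delta}
\tbinom t2\Delta(u,v)\le2\Gamma(d(u)-d(v))^2.
\end{equation}
We claim that $\Delta=0$ almost everywhere on $\{W<1\}$. This is clear for $s=0$. Suppose that $s>1$, so that $t\ge6$.

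\emph{Degrees are large.} Let $\delta\le x$ be the essential infimum of $d$. By~\eqref{eq:vertex} and the weighted AM--GM inequality,
\[
p_u=p\Big(1-\frac{2s}t+\frac{2s}t\cdot\frac{d(u)}x\Big)\ge p\Big(\frac{d(u)}x\Big)^{2s/t}\ge\frac{\delta^s}e .
\]
A vertex of $K_t^-$ has at most one non-neighbour, so $p_u\le d(u)^{t-1}+(t-1)(1-d(u))d(u)^{t-2}$. Since $p_u\ge(1-2s/t)p$, we have $\delta>0$. Write $\delta=1/(1+w)$ and let $d(u)\to\delta$ to get
\begin{equation}\label{eq:w}
(1+w)^{t-1-s}\le e\,(1+(t-1)w).
\end{equation}
By convexity, the nonnegative solutions of~\eqref{eq:w} form an interval containing $0$. At $w_0=3/(t-5)$, the right side equals $4e(1+w_0)$. However, $\log(1+w_0)\ge2w_0/(2+w_0)$ gives
\[
(t-2-s)\log(1+w_0)>\frac{5t-13}6\cdot\frac6{2t-7}>\frac52>\log(4e).
\]
Hence $w<w_0<1/(2(s-1))$. It follows that $x>(t-5)/(t-2)$ and that, for almost all $u,v$,
\begin{equation}\label{eq:close}
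|d(u)-d(v)|\le1-\delta=w\delta<\frac x{2(s-1)}.
\end{equation}

\emph{Non-adjacent points have equal degrees.} Suppose that a set $S$ of $t-1$ points induces $K_t^-$ with $u$ but not with $v$. Then $S$ contains a $(t-2)$-clique complete to exactly one of $u,v$, as follows.
\begin{itemize}
\item If $S$ induces $K_{t-1}^-$, take such a clique through a non-neighbour of $v$.
\item If $S$ is a clique and $z$ is the non-neighbour of $u$, take one through $z$ when $v$ is complete to $S$, and take $S\setminus\{z\}$ otherwise.
\end{itemize}
Thus $|p_u-p_v|\le(t-1)\Delta(u,v)$. By~\eqref{eq:vertex} and~\eqref{eq:Delta}, almost everywhere on $\{W<1\}$,
\[
\Lambda|d(u)-d(v)|\le\tbinom t2\Delta(u,v)\le2\Gamma(d(u)-d(v))^2.
\]
Since $\Lambda/(2\Gamma)=x/(2(s-1))$, inequality~\eqref{eq:close} forces $d(u)=d(v)$. Then $\Delta(u,v)=0$ by~\eqref{eq:Delta}, proving the claim.

\emph{Conclusion.} Almost everywhere on $\{W>0\}$ we have $\binom t2B=\Psi+\Lambda$, and this is positive. For $s>1$ the reason is that $\Lambda>0$. For $s=0$ it follows from~\eqref{eq:second}, because $p_u=p>0$ implies $A(u)>0$.

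Let $\kappa(u,z)$ be the probability that $t-3$ random points form a clique complete to $u$ and $z$. Every edge of $K_t^-$ lies in a $K_{t-1}$, so $\kappa>0$ almost everywhere on $\{W>0\}$. Now
\[
\Delta(u,v)\ge\int W(u,z)(1-W(v,z))\,\kappa(u,z)\,dz,
\]
so the claim gives $W(u,z)(1-W(v,z))(1-W(u,v))=0$ almost everywhere. Apply (G4).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:only}]
By Lemma~\ref{lem:sym}, a local maximizer $W$ with $p>0$ is complete multipartite. If $g$ has the same product form as $f$ and $g_{t-3}>0$, then Newton's inequalities give $g_{t-3}^2>g_{t-4}g_{t-2}$. Hence
\begin{equation}\label{eq:newton}
g_{t-3}>0\ \text{ and }\ L(z^2g)=0\quad\Longrightarrow\quad L(z^3g)=g_{t-4}-tg_{t-3}<0.
\end{equation}

Suppose that $y_0>0$. As $p>0$, there is at least one part; write $f=(1+y_1z)g$. Moving mass $\eps$, of either sign, from the clique to this part changes $f$ by $-\eps y_1z^2g+O(\eps^2)$. So $L(z^2g)=0$, and~\eqref{eq:newton} yields $L(z^2f)=y_1L(z^3g)<0$. Turning mass $\eps$ of the clique into a new part multiplies $f$ by $1-\eps^2z^2/2+O(\eps^3)$. This increases $p$, a contradiction.

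So $y_0=0$, and there are at least $t-1\ge3$ parts. The slope for any two unequal parts must be zero. If $y_1\ne y_2$, then moving a little mass between these parts preserves $p$ and gives another local maximizer. We may therefore assume that $y_1,y_2,y_3$ are distinct. Write $f=g\prod_{i\le3}(1+y_iz)$. The slopes for the pairs $\{1,2\}$ and $\{1,3\}$ vanish, that is,
\[
L(z^2g)+y_3L(z^3g)=L(z^2g)+y_2L(z^3g)=0.
\]
Thus $L(z^2g)=L(z^3g)=0$. As $g_{t-4}>0$, the second equation gives $g_{t-3}>0$, contradicting~\eqref{eq:newton}. Hence all parts are equal, and $W=T_k$ with $k\ge t-1$.

Finally, local maximality makes the first slope in~\eqref{eq:signs} nonnegative and the second nonpositive. If either were zero, we would obtain a local maximizer with unequal parts, which has just been excluded. This gives~\eqref{eq:range}.
\end{proof}

\subsection{Tur\'an graphons are optimal at their own density}\label{sec:global}

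\begin{proof}[Proof of Lemma~\ref{lem:global}]
For a graphon with $p>0$, put $m_r=1-C_{r+1}/C_r$ for $1\le r\le t-1$, and let $\theta=m_{t-1}/(t-1)$. Then $m_1=1-x$, and~\eqref{eq:cliques} reads
\begin{equation}\label{eq:prod}
p\le x\binom t2\theta\prod_{r=2}^{t-2}(1-m_r).
\end{equation}
The Moon--Moser inequality~\cite{MM} states that $m_r/r$ is non-increasing in $r$. In particular, $m_r\ge r\theta$.

If $\theta=m_1$, then $m_2=2m_1$, that is, $C_3=x(2x-1)$. The identity
\[
C_3-x(2x-1)=2\operatorname{Var}(d)+\tfrac13\,p(\overline{K_{1,2}},W)
\]
then shows that $W$ is regular and complete multipartite. Consequently,
\begin{equation}\label{eq:equality}
\theta=1-x=1/k\quad\Longrightarrow\quad W=T_k.
\end{equation}

Define
\[
Q(\theta)=\binom t2\theta\prod_{r=2}^{t-2}(1-r\theta),\qquad s=(k-1)\Big(\sum_{r=1}^{t-2}\frac r{k-r}-1\Big).
\]
Then $P_k=x_kQ(1/k)$, the function $\log Q$ is strictly concave on $(0,1/(t-1)]$, and its derivative at $1/k$ is $(1-s)/x_k$.

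{\bf Case (i):} $s\le1$. Here $Q$ is strictly increasing on $(0,1/k]$. If $x=x_k$, then $\theta\le1/k$, and~\eqref{eq:prod} gives $p\le x_kQ(\theta)\le P_k$. Equality implies $W=T_k$ by~\eqref{eq:equality}.

{\bf Case (ii):} $s>1$. Put $n=t-1$. Then $k\ge n^2/2$, and $k-r>n(n-2)/2$ for $r<n$. So
\[
s=\binom n2-k+1+\sum_{r=1}^{n-1}\frac{r(r-1)}{k-r}<1-\frac n2+\frac{2(n-1)}3=\frac{t+1}6.
\]
We show that $T_k$ is the unique maximizer of $p/x^s$, which implies the lemma.

A maximizer $W$ exists, because $p\le\frac t2x^{\lfloor(t-1)/2\rfloor}$ and $s<\lfloor(t-1)/2\rfloor$. The constant graphon $1-1/\binom t2$ shows that the maximum exceeds $1/e$. By Lemma~\ref{lem:sym}, $W$ is complete multipartite and $(s-1)/x<(t-2)/6$.

For a complete multipartite graphon with $C_{t-1}>0$, the sequence $m_1,\dots,m_{t-1}$ is concave. By continuity, it suffices to check this when $f$ is a polynomial. Let $1\le j\le t-3$. By Rolle's theorem, $f^{(j)}(z)/C_j=\prod_i(1+w_iz)$ with all $w_i>0$. If $e_1,e_2,e_3$ are the elementary symmetric functions of the $w_i$, then
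\[
2m_{j+1}-m_j-m_{j+2}=e_1+\frac{3e_3}{e_2}-\frac{4e_2}{e_1}
=\frac{\sum w_i\sum w_i^3-(\sum w_i^2)^2}{e_1e_2}\ge0.
\]

Write $m_1=\theta+\gamma$, where $\gamma\ge0$. Concavity gives $m_r\ge r\theta+\frac{t-1-r}{t-2}\gamma$, whence
\[
1-m_r\le(1-r\theta)\exp\Big(-\frac{t-1-r}{t-2}\gamma\Big).
\]
Also $x^{1-s}\le(1-\theta)^{1-s}\exp((s-1)\gamma/x)$, since $1-\theta=x+\gamma$. Substituting in~\eqref{eq:prod},
\[
\frac p{x^s}\le Q(\theta)(1-\theta)^{1-s}\exp\Big(-\Big(\frac{t-3}2-\frac{t-2}6\Big)\gamma\Big).
\]
The logarithmic derivative of $Q(\theta)(1-\theta)^{1-s}$, multiplied by $1-\theta$, is
\[
\frac{1-\theta}\theta-\sum_{r=2}^{t-2}\frac{r(1-\theta)}{1-r\theta}+s-1.
\]
This is strictly decreasing and vanishes at $\theta=1/k$. Hence $p/x^s\le P_k/x_k^s$, with equality only if $\theta=1/k$ and $\gamma=0$. As $W$ is a maximizer, equality holds, and $W=T_k$ by~\eqref{eq:equality}.
\end{proof}

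\section{Proof of Theorem~\ref{thm:inf}}\label{sec:inf}

Let $H=H_{N,M}$, where $M\in\{N,N+1\}$ and $N$ is large. All implied constants are absolute. For $\tau\in V(F)$, let $H_\tau$ be the class replacing $\tau$, and put $h_\tau=|H_\tau|$ and $h=|V(H)|$.

Let $R=\{a_1,a_2,a_3,b_1,b_2\}$. We write $F(\sigma,\tau)$ for the adjacency matrix of $F$, except that $F(b_1,b_1)=1$. The seven vectors $(F(\tau,i))_{i\in R}$ are distinct. Moreover, only the identity permutation of $R$ preserves the $R\times R$ submatrix: $b_1$ has the only loop, $b_2$ has the only row with sum $1$, and these determine $a_1$ and $a_2$.

Let $q(W)$ be the labelled induced density of $H$, a constant multiple of $p(H,W)$. Let $q^*$ be its maximum, and put $\dfc(W)=1-q(W)/q^*$. Call $W$ \emph{extremal} if $\dfc(W)=0$.

For a probability vector $y=(y_\tau)$ and graphons $S,Z$, let $\langle y,S,Z\rangle$ be the following graphon. It has parts $U_\tau$ of measure $y_\tau$. It is a scaled copy of $S$ on $U_{b_3}^2$ and a scaled copy of $Z$ on $U_c^2$. On every other $U_\sigma\times U_\tau$ it equals $F(\sigma,\tau)$. Set
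\[
\mu(y)=\prod_\tau y_\tau^{h_\tau},\qquad \bar y=(h_\tau/h)_\tau,\qquad Y=\{y:|y-\bar y|\le N^{-4}\},
\]
where $|\cdot|$ is the Euclidean norm. On the simplex, $\log\mu$ has Hessian at most $-I$ and is maximized at $\bar y$. Hence
\begin{equation}\label{eq:mu}
\log\mu(\bar y)-\log\mu(y)\ge\tfrac12|y-\bar y|^2.
\end{equation}

The plan is as follows. Nearly extremal graphons have the form $\langle y,S,Z\rangle$ up to a small error. The graphon $S$ acts as a switch with two positions, complete and empty, while $Z$ repeats the whole construction on a smaller scale. The two positions are exactly tied when $M=N$ and almost tied when $M=N+1$.

\subsection{The structure of nearly extremal graphons}

\begin{lemma}\label{lem:clean}
If $\dfc(W)\le N^{-10}$, then there is $W'=\langle y,S,Z\rangle$, on the same space as $W$, with $y\in Y$ and
\[
\|W-W'\|_1\le2h^2\big(\dfc(W)-\dfc(W')\big).
\]
\end{lemma}

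\begin{proof}
Let $\pi(y)=\mu(y)\,h!/\prod_\tau h_\tau!$. This is the probability that $h$ random points have the \emph{right counts}, namely $h_\tau$ points in each $U_\tau$. Put $p^*=\max_U p(H,U)$. The right counts are the likeliest of at most $(h+1)^6$ outcomes when $y=\bar y$, so $p^*\ge\pi(\bar y)\ge(h+1)^{-6}$.

By (G3), $W$ is within distance $o(1)$ of $H$. By (G2), the space of $W$ has a partition into sets $V_i$, $i\in R$, of measure $1/5$, such that $W$ is within $o(1)$ in $L^1$ of the graphon $W_R$ that equals $F(i,j)$ on $V_i\times V_j$.

Let $G$ be the $W$-random graph on points $z_1,\dots,z_h$, and let $\eta=1/100$. By the inequalities of Hoeffding and McDiarmid, there is an absolute $\lambda>0$ such that the following hold with probability at least $1-e^{-\lambda N}$. This remains true after conditioning on $z_1$, $z_2$ and their adjacency.
\begin{enumerate}
\item[(a)] Each $V_i$ contains $(1\pm\eta)N$ sample points.
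\item[(b)] $G$ disagrees with $W_R$ on at most $\eta^3N^2$ pairs.
\item[(c)] Each sample point $z$ has $\big(5\int_{V_i}W(z,\cdot)\pm\eta\big)N$ neighbours of $G$ in each $V_i$.
\end{enumerate}

Suppose that these hold and that $G\cong H$, and identify $G$ with $H$. Call $(i,j)\in R^2$ \emph{large} if $|H_i\cap V_j|\ge2\eta N$. Every $i$ and every $j$ occurs in a large pair, by (a). By (b), any large pairs $(i,j)$ and $(i',j')$, possibly equal, satisfy $F(i,i')=F(j,j')$. Since the rows of the $R\times R$ submatrix are distinct, the large pairs define a permutation preserving it, which must be the identity.

So $H_i$ differs from the set of sample points in $V_i$ by at most $16\eta N+2$ points. By (c), every $z\in H_\tau$ satisfies
\[
\Big|5\int_{V_i}W(z,\cdot)-F(\tau,i)\Big|<\frac12\qquad\text{for all }i\in R.
\]
Let $U_\tau$ be the set of all points of the space with this property. These seven sets are disjoint. Add all remaining points to $U_{a_1}$, and let $y_\tau=|U_\tau|$.

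Call $G$ \emph{typed} if some isomorphism $H\to G$ maps each $H_\tau$ into $U_\tau$. We have shown that
\begin{equation}\label{eq:typed}
\Pr(G\cong H\text{ and $G$ is not typed})\le e^{-\lambda N},
\end{equation}
also under the conditioning above. A typed graph has the right counts. Therefore
\[
\pi(y)\ge p(H,W)-e^{-\lambda N}\ge(1-2N^{-10})p^*\ge(1-2N^{-10})\pi(\bar y),
\]
and~\eqref{eq:mu} gives $y\in Y$.

Let $W'$ agree with $W$ on $U_{b_3}^2\cup U_c^2$ and equal $F(\sigma,\tau)$ on every other $U_\sigma\times U_\tau$. Put $\omega=\|W-W'\|_1$. Couple $G$ with the $W'$-random graph $G'$ by using the same points and the same uniform variable for each pair. Each pair then disagrees with probability $\omega$. If $G$ is typed, then $G=G'$. So the conditional form of~\eqref{eq:typed} gives
\[
\Pr(G\cong H,\ G\ne G')\le h^2\omega e^{-\lambda N}.
\]

On the other hand, the right counts imply $G'\cong H$. Suppose that $z_1\in U_\sigma$ and $z_2\in U_\tau$ form a disagreeing pair. Then $\sigma\neq\tau$ or $\sigma\in R$, so any sample with the right counts has an ordered pair of points in $U_\sigma\times U_\tau$. By the union bound, the conditional probability of the right counts given $z_1,z_2$ is at least $\pi(y)/h^2$. Hence
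\[
\Pr(G'\cong H,\ G\ne G')\ge\omega\pi(y)/h^2.
\]
Subtracting the two estimates gives $p(H,W')-p(H,W)\ge\omega p^*/(2h^2)$.
\end{proof}

\subsection{An exact formula}

A \emph{module} is a set of vertices that all have the same neighbours outside the set. The only module of $F$ with at least two vertices is $V(F)$. Indeed, such a module that contains some $a_i$ contains $b_i$, then the whole clique, and then everything. A module avoiding all $a_i$ has at most one vertex, since $b_1,b_2,b_3,c$ have distinct neighbourhoods in $\{a_1,a_2,a_3\}$.

It follows that each proper module of $H$ lies in a single class. Indeed, a module meeting two classes meets all of them, and then no vertex can lie outside it, as each vertex of $F$ has both a neighbour and a non-neighbour.

In an induced embedding of $H$ into $\langle y,S,Z\rangle$, the preimage of each part is a module. So either the embedding lies in one part, or it maps the seven classes to the seven parts by an automorphism of $F$. Such an automorphism permutes the indices $1,2,3$. Since $H_{b_1}$ is a clique and $H_{b_2}$ is independent, only the identity and the transpositions $(1\,3)$ and $(2\,3)$ contribute. Therefore
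\begin{equation}\label{eq:formula}
q(\langle y,S,Z\rangle)=\mu(y)\big(1+\Sigma_y(S)\big)+y_c^h\,q(Z),
\end{equation}
where
\[
\Sigma_y(S)=\alpha\,p(K_N,S)+\beta\,p(\overline{K_M},S)+\gamma\,q(S),
\]
\[
\alpha=\Big(\frac{y_{b_3}}{y_{b_1}}\Big)^{N-1},\qquad
\beta=\Big(\frac{y_{b_3}}{y_{b_2}}\Big)^{M-1},\qquad
\gamma=\frac{y_{b_3}^h}{\mu(y)}.
\]
Uniformly on $Y$, we have $\alpha\sim N^{1-N}$ and $\beta\sim M^{1-M}$, while $\gamma$ and $y_c^h/\mu(y)$ are at most $N^{-4N}$.

Label $H$ so that its first $N$ vertices form neither a clique nor an independent set. The three densities in $\Sigma_y(S)$ are then probabilities of disjoint events, so
\begin{equation}\label{eq:disjoint}
p(K_N,S)+p(\overline{K_M},S)+q(S)\le1.
\end{equation}

On $Y$, the function $\log q(\langle y,S,Z\rangle)-\log\mu(y)$ lies in $[0,2N^{1-N}]$ and has second derivatives $o(1)$. The Hessian of $\log\mu$ on $Y$ is at most $-hI/2$. Together with~\eqref{eq:mu}, this has two consequences.
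\begin{enumerate}
\item[(W1)] For fixed $S$ and $Z$, the value $\log q(\langle y,S,Z\rangle)$ has a unique maximizer $y(S,Z)\in Y$. At any $y\in Y$ it is below its maximum by at least $\frac12|y-y(S,Z)|^2$. The vector $y(S,Z)$ depends on $Z$ only through $q(Z)$.
\item[(W2)] If $y\in Y$ and $q(\langle y,S,Z\rangle)\ge\mu(\bar y)$, then $|y-\bar y|\le N^{-N/3}$. This applies in particular to $y=y(S,Z)$.
\end{enumerate}

By Lemma~\ref{lem:clean} and~\eqref{eq:formula}, every extremal graphon is of the form $\langle y,S,Z\rangle$, where $Z$ is extremal, $S$ maximizes $\Sigma_y$, and $y=y(S,Z)$. Below, $\one$ and $\zero$ are the complete and empty graphons, and $Z^*$ is a fixed extremal graphon.

\subsection{A Cantor set of global maxima}

\begin{proof}[Proof of Theorem~\ref{thm:inf}(i)]
Let $M=N$. If $0<x(S)<1$, then $p(K_N,S)+p(\overline{K_N},S)<1$. Since $\gamma<\min\{\alpha,\beta\}$, inequality~\eqref{eq:disjoint} shows that only $\zero$ and $\one$ can maximize $\Sigma_y$.

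Exchanging $y_{b_1}$ with $y_{b_2}$, and at the same time $\zero$ with $\one$, preserves both~\eqref{eq:formula} and $Y$. So $y^0=y(\zero,Z^*)$ and $y^1=y(\one,Z^*)$ differ by this exchange and give the same value of $q$. Hence the extremal graphons are precisely
\[
\langle y^0,\zero,Z\rangle\quad\text{and}\quad\langle y^1,\one,Z\rangle,\qquad\text{with $Z$ extremal.}
\]
Their edge densities have the form $\xi_0+\phi^2x(Z)$ and $\xi_1+\phi^2x(Z)$, where $\phi=y_c^0=y_c^1$. By (W2),
\[
\xi_1-\xi_0=h^{-2}+O(N^{-N/3})>0.
\]
The set $X$ of points at which $I_H$ is maximal is non-empty and compact, and it satisfies $X=(\xi_0+\phi^2X)\cup(\xi_1+\phi^2X)$. Thus
\[
X=\Big\{\sum_{j\ge0}\xi_{i_j}\phi^{2j}\ :\ i_0,i_1,\ldots\in\{0,1\}\Big\}.
\]
This is a Cantor set, because $0<\phi^2<1/2$.
\end{proof}

\subsection{Infinitely many strict local maxima}

\begin{proof}[Proof of Theorem~\ref{thm:inf}(ii)]
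Let $M=N+1$, so that $2\le\alpha/\beta\le3N$ on $Y$. Use~\eqref{eq:disjoint} with $p(K_N,S)\le x(S)^{\lfloor N/2\rfloor}$ and $p(\overline{K_M},S)\le1-x(S)$. For $y\in Y$, this gives
\begin{align}
\Sigma_y(\one)-\Sigma_y(S)&\ge\tfrac\alpha2(1-x(S))&&\text{for all }S,\label{eq:S1}\\
\Sigma_y(\zero)-\Sigma_y(S)&\ge(\beta-\gamma)x(S)-\alpha x(S)^{\lfloor N/2\rfloor}\ge\tfrac\beta2x(S)&&\text{if }x(S)\le\tfrac12.\label{eq:S0}
\end{align}
By~\eqref{eq:S1}, the extremal graphons are $\langle y^*,\one,Z\rangle$, where $Z$ is extremal and $y^*=y(\one,Z^*)$. The set of their edge densities is invariant under a single contraction, so it consists of one point $x^*$. Counting edges gives $x^*=11/25+o(1)$.

Define
\[
W_0=\langle y(\zero,Z^*),\zero,Z^*\rangle,\qquad W_j=\langle y(\one,W_{j-1}),\one,W_{j-1}\rangle\quad(j\ge1),
\]
and let $\eps_j=\dfc(W_j)$. None of these graphons is extremal, so $\eps_j>0$. Since $q(W_0)\ge\mu(\bar y)$, we have $\eps_0\le2N^{1-N}$. Comparing $W_j$ with $\langle y^*,\one,W_{j-1}\rangle$ gives $\eps_j\le(y_c^*)^h\eps_{j-1}\le N^{-5N}\eps_{j-1}$. So the $\eps_j$ are distinct, and $\eps_j\le N^{-5Nj}$.

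Put $\rho_j=N^{-3(j+1)}$. We prove by induction on $j$ that
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{if }|x(W)-x(W_j)|\le\rho_j\text{ and }q(W)\ge q(W_j),\\
\text{then }x(W)=x(W_j)\text{ and }q(W)=q(W_j).
\end{gathered}
\end{equation}
This implies that each $x(W_j)$ is a strict local maximum of $I_H$, with value $p(H,W_j)$. These values are distinct, so the theorem follows.

Given such a $W$, take $W'=\langle y,S,Z\rangle$ from Lemma~\ref{lem:clean}. Then $|x(W')-x(W)|\le2h^2\eps_j$ and $q(W')\ge q(W)$, with equality in the latter only if $W'=W$.

{\bf The case $j=0$.} By (W2), the weights of both $W'$ and $W_0$ are within $N^{-N/3}$ of $\bar y$. Hence
\[
x(W')-x(W_0)=h^{-2}\big(x(S)+x(Z)-x^*\big)+O(N^{-N/3}).
\]
The left side is $O(N^{-3})$, so $x(S)\le x^*+O(1/N)<1/2$. By~\eqref{eq:S0} and (W1),
\[
q(W)\le q(W')\le q(\langle y,\zero,Z^*\rangle)\le q(W_0).
\]
Equality must hold throughout. Thus $W=W'$, $S=\zero$, $Z$ is extremal and $y=y(\zero,Z^*)$. It follows that $x(W)=x(W_0)$.

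{\bf The case $j\ge1$.} Replacing $S$ by $\one$ increases $q(W')$ by at most $\eps_jq^*$. So~\eqref{eq:S1} gives $1-x(S)\le N^N\eps_j\le N^{-4Nj}$. Also
\[
q(\langle y,\one,Z^*\rangle)\ge q(W')\ge(1-\eps_j)q^*,
\]
so (W1) gives $|y-y^*|\le2\sqrt{\eps_j}\le N^{-2Nj}$. The same bound holds for the weights of $W_j$. Therefore
\[
x(W')-x(W_j)=(y_c^*)^2\big(x(Z)-x(W_{j-1})\big)+O(N^{-2Nj}),
\]
and consequently
\[
|x(Z)-x(W_{j-1})|\le2h^2\big(\rho_j+O(N^{-2Nj})\big)\le\rho_{j-1}.
\]
By induction, $q(Z)\le q(W_{j-1})$, with equality only if $x(Z)=x(W_{j-1})$. Hence
\[
q(W)\le q(W')\le q(\langle y,\one,W_{j-1}\rangle)\le q(W_j).
\]
Again equality holds throughout. Thus $W=W'$, $S=\one$, $x(Z)=x(W_{j-1})$ and $y=y(\one,W_{j-1})$. So $x(W)=x(W_j)$, which proves~\eqref{eq:claim}.
\end{proof}

\end{document}
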